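\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Unbounded enhancement of the FFLO state in 3D by a one-dimensional periodic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A one-dimensional optical lattice is known to widen the Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) region of a three-dimensional imbalanced Fermi gas by a factor of up to six. We show, within zero-temperature saddle-point theory, that this enhancement has no upper limit. For a band that is linear in the quasimomentum, the partially polarized normal gas is unstable at every attraction, as long as the chemical potentials differ by less than the bandwidth. The FFLO region then becomes infinitely wide and can reach full polarization. For hopping over odd distances up to $n$, we construct bands whose weak-coupling critical imbalance is at least $2^{n/2}$ times the Clogston-Chandrasekhar limit, and prove that this exponential rate is optimal for such bands with an open Fermi surface. Finally, keeping all Bloch bands, we construct static potentials for which the same ratio exceeds any given number.
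\end{abstract}
\maketitle

\section{Introduction}

Ultracold Fermi gases allow pairing to be studied with independent control over the interaction, the spin populations and the band structure. Experiments on imbalanced gases \cite{Exp} have shown that ordinary superfluidity ends at a critical imbalance, as Clogston and Chandrasekhar predicted \cite{CC}. Pairing can survive beyond this limit if the pairs carry momentum, which gives the Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) state \cite{FF,LO,Review}. In a uniform 3D gas the gain is small: the normal state becomes unstable at only $1.067$ times the Clogston-Chandrasekhar field. In 1D the Fermi points are perfectly nested and the critical field diverges \cite{Buzdin83,Machida}. This divergence persists for coupled chains if the Fermi velocity along the chains is taken constant \cite{Dupuis}, but is lost when its variation is included \cite{Miyawaki}. Arrays of tubes \cite{Parish} and cubic lattices \cite{Cubic} have therefore been proposed to improve the nesting.

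Devreese, Klimin and Tempere found that a 1D optical potential, which leaves the motion in two directions free, already widens the FFLO region by a factor of 3 to 6 \cite{DKT}. Later work extended this to fixed polarization and to skewed pair momenta \cite{DWT1,DWT2}. For layered superconductors, Shimahara and co-workers showed that higher-order contact between the Fermi surfaces raises the critical field. They obtained more than five times the Clogston-Chandrasekhar value for a square lattice \cite{Shimahara}, and more than six times for warped open Fermi surfaces \cite{Itahashi}. Bilayers can host a separate high-field phase, provided that the tunneling between bilayers is small compared to the gap \cite{Bilayer}. This leaves open how much a 1D potential can achieve in a gas that stays three-dimensional, with a bandwidth much larger than the gap.

In this paper we show that the enhancement is unbounded. In section~\ref{saddle} we set up the saddle-point description and check it against known results. In section~\ref{shaping} we treat a linear band, bands with hopping of finite range, and static potentials. Section~\ref{concl} contains our conclusions.

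\section{Saddle-point description\label{saddle}}

We work at zero temperature, with $\hbar=2m=1$ and chemical potentials $\mu_{\uparrow,\downarrow}=\mu\pm\zeta$. The potential lies along $z$ and has period $L=\pi/Q_L$. As in Ref.~\cite{DKT}, we first represent it by a dispersion $k^2+w(\theta)$. Here $k$ is the in-plane wavevector, $\theta=k_zL\in[-\pi,\pi]$, and $w$ is even and periodic, with minimum $0$ and maximum $W$. For a pair field $\Delta e^{iQz}$ and scattering length $a_s$, the thermodynamic potential per unit volume of Ref.~\cite{DKT}, measured from the normal state, is
\begin{equation}
\delta\Omega=-\frac{\Delta^2}{8\pi a_s}-\nu\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\int_0^\infty ds\left[\max(|h|,E)-\max(|h|,|\xi|)-\frac{\Delta^2}{2(s+w)}\right].
\label{Omega}
\end{equation}
We have introduced $s=k^2$, $\nu=Q_L/4\pi^2$, $q=QL$ and
\begin{equation}
\left\{
\begin{array}{l}
\xi=s-\mu+\frac12\left[w(\theta+q/2)+w(\theta-q/2)\right]\\
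h=\zeta-\frac12\left[w(\theta+q/2)-w(\theta-q/2)\right]\\
E=\sqrt{\xi^2+\Delta^2}
\end{array}\right. .
\end{equation}
We assign a point to the FFLO region when some state with $Q\neq0$ lies below the normal state and below every paired state with $Q=0$. The ground state must then be modulated, whatever its precise spatial structure.

Besides (\ref{Omega}) we need the weak-coupling limit, $a_s\to0^-$ at fixed potential and fixed $\mu$. In this limit $\zeta$, $\Delta$ and $Q$ are small, and $h=\zeta-\mathbf{v}\cdot\mathbf{Q}/2$ for any direction of $\mathbf Q$, with $\mathbf v$ the Fermi velocity. The integral over $\xi$ is elementary. Absorbing the coupling and the high-energy part into the gap scale $\Delta_0$, one finds
\begin{equation}
\delta\Omega=\mathcal N\left\langle F(\gamma\Delta,h)\right\rangle,\qquad
F(x,h)=x^2\ln\frac{\max(x,|h|+r)}{\Delta_0}-\frac{x^2}{2}+h^2-|h|r,
\label{weak}
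\end{equation}
where $r=\sqrt{\max(h^2-x^2,0)}$ and $\mathcal N$ is the density of states per spin. Because the in-plane density of states is constant, the Fermi-surface average $\langle\cdots\rangle$ is uniform in the occupied $k_z$ and in the in-plane angle. In model (\ref{Omega}) the form factor is $\gamma=1$, and $\Delta_0$ is the gap of the balanced gas.

Expression (\ref{weak}) also holds for an actual potential $V(z)$, with all its Bloch states $\psi$. Write the pair field as $\Delta e^{i\mathbf Q\cdot\mathbf r}f(z)$ with $f$ periodic. Denote cell averages by a bar, and normalize $\overline{f^2}=\overline{|\psi|^2}=1$. Only the matrix element between time-reversed states gives a Cooper logarithm. The others add a constant times $\Delta^2$, which is absorbed into $\Delta_0$. The logarithm multiplies $\langle\gamma^2\rangle$, a quadratic form in $f$ with kernel $K$, where
\begin{equation}
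\gamma=\overline{f|\psi|^2},\qquad K(z,z')=\left\langle|\psi(z)|^2|\psi(z')|^2\right\rangle .
\label{kernel}
\end{equation}
Since $K>0$, its largest eigenvalue is simple. An admixture $\delta f$ of the other eigenfunctions costs an energy of order $\Delta^2\|\delta f\|^2\ln(1/\Delta_0)$, and gains at most one of order $\Delta^2\|\delta f\|$. At weak coupling $f$ is therefore the leading eigenfunction of $K$, as in multiband BCS theory \cite{Suhl}.

Two fields follow from (\ref{weak}). For $Q=0$ we have
\begin{equation}
\frac{F(x,\zeta)}{x^2}-\ln\frac{\sqrt2\,\zeta}{\Delta_0}=
\left\{
\begin{array}{ll}
\frac12(t-1-\ln t),&t=2\zeta^2/x^2\quad(x\geq\zeta)\\
\ln t+t^{-1}-\frac12-\ln\sqrt2,\quad&t=1+r/\zeta\quad(x<\zeta)
\end{array}\right. .
\end{equation}
Both lines are nonnegative, the second because $\ln t+t^{-1}\geq1$. Hence no state with $Q=0$ lies below the normal state once $\zeta>\zeta_1=\Delta_0/\sqrt2$, whatever the form factor. Next, $F\simeq x^2\ln(2|h|/\Delta_0)$ for small $x$. Setting $\mathbf Q=2\zeta\mathbf p$, we find that the normal state is unstable for all $\zeta<\zeta_2=\Delta_0/2\mathcal M$, with
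\begin{equation}
\ln\mathcal M=\inf_{\mathbf p}\frac{\left\langle\gamma^2\ln|1-\mathbf p\cdot\mathbf v|\right\rangle}{\langle\gamma^2\rangle}.
\label{M}
\end{equation}
This is the known formula for the FFLO instability \cite{Shimahara,Itahashi}. The whole interval $\zeta_1<\zeta<\zeta_2$ thus belongs to the FFLO region, and we measure its size by
\begin{equation}
R=\frac{\zeta_2}{\zeta_1}=\frac{1}{\sqrt2\,\mathcal M}.
\label{R}
\end{equation}
Since $\ln\Delta_0$ is linear in $1/a_s$, the width of this region along the $1/a_s$ axis is proportional to $\ln R$.

As a check, consider the cosine band of Ref.~\cite{DKT} with $\mu\geq W$ and $\mathbf Q$ along $z$. We use the integral
\begin{equation}
\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\ln|a-b\sin\theta|=
\left\{
\begin{array}{ll}
\ln\frac12\left(|a|+\sqrt{a^2-b^2}\right)&(|b|\leq|a|)\\
\ln\frac12|b|&(|b|\geq|a|)
\end{array}\right. .
\label{Jensen}
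\end{equation}
It gives $\mathcal M=1/2$ and $R=\sqrt2$. At equal density of states, the FFLO region is then $\ln\sqrt2/\ln1.067\approx5.3$ times wider than in the uniform gas. This agrees with the factor of 3 to 6 found numerically in Ref.~\cite{DKT}.

\section{Shaping the one-dimensional potential\label{shaping}}

According to (\ref{M}), $R$ is large when a finite share of the pairing weight has almost the same velocity $v_z$. The in-plane velocity drops out when $\mathbf Q$ lies along $z$, so the Fermi surface need not be flat. In sections \ref{linear} and \ref{range} we make $|v_z|$ uniform by shaping the band. In section~\ref{static} we instead use the form factor to select states of nearly equal velocity.

\subsection{Linear band\label{linear}}

Consider the dispersion
\begin{equation}
w(\theta)=W\frac{|\theta|}{\pi}=\frac W2-\frac{4W}{\pi^2}\sum_{j\ \mathrm{odd}}\frac{\cos j\theta}{j^2}.
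\label{Vband}
\end{equation}
Each Fermi surface consists of two paraboloids, and changing the chemical potential only translates them along $k_z$. We analyze this case directly from (\ref{Omega}), without assuming weak coupling.

Let $0<\zeta<\min(\mu,W/2)$ and choose $q=2\pi\zeta/W$. For $q/2<\theta<\pi-q/2$ we then have $h=0$ and $\xi=s+w(\theta)-\mu$ exactly. These states cross the Fermi surface when $w(\theta)<\mu$. Both conditions hold on a fraction
\begin{equation}
\sigma=\frac{\min(\mu-\zeta,\,W-2\zeta)}{2W}>0
\end{equation}
of the Brillouin zone.

Split the integral in (\ref{Omega}) at $s_0=\mu+2W$. For $s>s_0$ we have $\xi>|h|$, and the integrand is $O(\Delta^2/s^2)$. For $s<s_0$, the last term of the integrand contributes $O(\Delta^2)$, because $\ln w$ is integrable. The difference of the two maxima is nonnegative, so we obtain an upper bound on $\delta\Omega$ by keeping it only on the fraction $\sigma$. There we apply, on both sides of the Fermi surface,
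\begin{equation}
\int_0^X(E-\xi)\,d\xi\geq\int_0^X\frac{\Delta^2\,d\xi}{2\xi+\Delta}\geq\frac{\Delta^2}{2}\ln\frac{2X}{\Delta}.
\end{equation}
Since $\ln(\mu-w)$ is also integrable, we find for small $\Delta$
\begin{equation}
\delta\Omega\leq-\nu\sigma\Delta^2\ln\frac{W}{\Delta}+O(\Delta^2).
\label{Cooper}
\end{equation}
The right-hand side is negative for sufficiently small $\Delta$, at every value of $1/a_s$. The imbalanced 3D gas thus has a true Cooper instability.

It remains to exclude the states with $Q=0$. With $X=\max(\zeta,|\xi|)$ we have $\max(\zeta,E)\leq\sqrt{X^2+\Delta^2}\leq X+\Delta^2/2X$. Extending the lower limit of the $\xi$ integral from $w-\mu$ to $-\mu$ gives
\begin{equation}
\int_0^\infty ds\left[\frac1X-\frac1{s+w}\right]\leq2+\ln\frac{\mu w}{\zeta^2}.
\end{equation}
The zone average of $\ln w$ is $\ln W-1$. Therefore, for $Q=0$ and every $\Delta$,
\begin{equation}
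\delta\Omega\geq\Delta^2\left[-\frac1{8\pi a_s}-\frac\nu2\ln\frac{e\mu W}{\zeta^2}\right].
\label{Qzero}
\end{equation}
Combining (\ref{Cooper}) and (\ref{Qzero}), we obtain our first result: \emph{the FFLO region of the linear band contains all points with}
\begin{equation}
\sqrt{e\mu W}\,\exp\left(\frac{\pi}{2Q_La_s}\right)<\zeta<\min\left(\mu,\frac W2\right).
\label{result1}
\end{equation}
The upper limit does not depend on the interaction. At fixed $\zeta$ the region extends to $1/a_s\to-\infty$, so its width is infinite. For $W\geq2\mu$ it extends to $\zeta=\mu$, where the normal gas becomes fully polarized. For example, at $W=2\mu$ the interval (\ref{result1}) is nonempty whenever $1/(Q_La_s)<-0.54$.

This band also gives access to the Larkin-Ovchinnikov state, which was left open in Ref.~\cite{DKT}. At weak coupling, the linearized Bogoliubov-de Gennes equations for a pair field $\Delta(z)$ involve the Fermi surface only through $v_z$. Here $v_z=\pm W/Q_L$ everywhere. Up to the factor $\mathcal N$, the thermodynamic potential of every profile $\Delta(z)$ is therefore that of the 1D mean-field model. In that model, a soliton lattice with a Jacobi $\mathrm{sn}$ profile is an exact self-consistent solution, and it lies below the BCS and normal states for $\zeta>2\Delta_0/\pi$ \cite{Buzdin83,Machida}. The same holds in the present 3D gas, so its FFLO region extends down to at least $2\Delta_0/\pi$.

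\subsection{Hopping of finite range\label{range}}

The band (\ref{Vband}) contains hopping over all odd distances. We now allow only the distances $1,3,\ldots,n$, with $n=2N-1$. We work at weak coupling with an open Fermi surface, $\mu>W$. The single-band description remains valid as long as $\mu$ lies below the second band \cite{DWT1}. The average in (\ref{M}) then covers the whole zone, and is expressed by the Mahler measure \cite{Mahler}
\begin{equation}
M[g]=\exp\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\ln|g(\theta)|.
\end{equation}
For an odd function $u$ it satisfies $M[1-u]^2=M[1-u^2]$.

We choose the velocity to be as flat as possible around its maximum:
\begin{equation}
w'(\theta)\propto S(\sin\theta),\qquad
S(x)=\frac{\int_0^x(1-t^2)^{N-1}dt}{\int_0^1(1-t^2)^{N-1}dt}.
\label{flat}
\end{equation}
These polynomials are known from maximally flat filters \cite{Herrmann} and from the wavelets of Daubechies \cite{Daubechies}. The function $G(x)=(1-x^2)^N-1+S(x)^2$ vanishes at $x=0$ and $x=1$, and
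\begin{equation}
G'(x)=2x(1-x^2)^{N-1}\left[S'(0)\frac{S(x)}{x}-N\right].
\end{equation}
Since $S$ is concave on $[0,1]$, the bracket is nonincreasing. Thus $G'$ can only change sign from positive to negative, and $G\geq0$. This means that
\begin{equation}
0\leq1-S(\sin\theta)^2\leq\cos^{2N}\theta .
\end{equation}
Taking $\mathbf p\cdot\mathbf v=S(\sin\theta)$ in (\ref{M}) and using $M[\cos\theta]=1/2$, we find $\mathcal M\leq2^{-N}$, or $R\geq2^{n/2}$.

We next show that no other choice of these hopping amplitudes gives a faster exponential growth. Let $u=p_zv_z$ be any real combination of $\sin\theta,\sin3\theta,\ldots,\sin n\theta$. By (\ref{Jensen}), the average of $\ln|1-\mathbf p\cdot\mathbf v|$ over the in-plane angle is at least $\ln(|1-u|/2)$. It therefore suffices to bound $M[1-u^2]$ from below. If $\max|u|\leq1/2$, this measure is at least $3/4$. Otherwise $\max|u'|\geq1/\pi$, because $u(0)=0$ and $|u|$ attains its maximum in $[0,\pi/2]$.

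Put $y=e^{i\theta}$. Then $y^nu'$ is a polynomial of degree at most $n$ in $y^2$. On the unit circle, a linear factor with root $\alpha$ has modulus at most $1+|\alpha|$, while its Mahler measure is $\max(1,|\alpha|)$. Hence
\begin{equation}
M[u']\geq2^{-n}\max|u'|\geq\frac{2^{-n}}{\pi}.
\label{Mder}
\end{equation}
To pass from $u'$ to $1-u^2$ we use the logarithmic derivative, as in Nevanlinna theory. If $y_j$ are the zeros of the two polynomials $y^n(1\pm u)$, at most $4n$ in total, then
\begin{equation}
\left|\frac{2u'}{1-u^2}\right|^{1/2}=\left|\frac{d}{d\theta}\ln\frac{1+u}{1-u}\right|^{1/2}\leq\sum_j|y-y_j|^{-1/2}.
\end{equation}
Since $|y-y_j|\geq|\sin(\theta-\arg y_j)|$, each term has zone average at most $2$. The geometric mean does not exceed the arithmetic mean, so $M[2u'/(1-u^2)]\leq(8n)^2$. With (\ref{Mder}) this gives $M[1-u^2]\geq2^{-n}/(32\pi n^2)$, which also covers the case $\max|u|\leq1/2$.

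Inserting these bounds in (\ref{R}), we obtain our second result: \emph{the supremum of $R$ over all such bands, and over all directions of $\mathbf Q$, obeys}
\begin{equation}
2^{n/2}\leq R_{\max}(n)\leq8\sqrt\pi\,n\,2^{n/2}.
\label{result2}
\end{equation}
The bands (\ref{flat}) attain the optimal exponential rate. Their FFLO region is at least $n$ times as wide as the one found in section~\ref{saddle} for the cosine band. The upper bound concerns the instability of the normal state, and does not exclude a first-order transition at larger imbalance.

The first step beyond the cosine band is
\begin{equation}
w(\theta)\propto\mathrm{const}-\cos\theta-\frac1{27}\cos3\theta .
\end{equation}
Here $1-S(x)=\frac12(1-x)^2(2+x)$, and (\ref{Jensen}) gives $M[1-S(\sin\theta)]=(2+\sqrt3)/16$. A third-neighbor hopping of only $3.7\%$ thus raises $\zeta_2$ from $\Delta_0$ to at least $8(2-\sqrt3)\Delta_0\approx2.14\Delta_0$. For general $N$, the function $1+S(\cos\theta)$ is the squared modulus of the minimum-phase Daubechies filter with $2N$ coefficients. By Jensen's formula its Mahler measure is $h_0^2$, with $h_0$ the first coefficient. The tabulated values $h_0=0.33267$ for $N=3$ and $h_0=0.23038$ for $N=4$ \cite{Daubechies} give the last two rows of table~\ref{tab}.

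\begin{table}[h]
\caption{Weak-coupling FFLO region for the bands (\ref{flat}). The lattice entries use $\mathbf p\cdot\mathbf v=S(\sin\theta)$ and are lower bounds. The relative width is $\ln R/\ln1.067$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
Band & $\zeta_2/\Delta_0$ & $R$ & Relative width\\ \hline
Uniform gas & 0.754 & 1.067 & 1\\
$n=1$ (cosine) & 1 & 1.41 & 5.3\\
$n=3$ & 2.14 & 3.03 & 17\\
$n=5$ & 4.52 & 6.39 & 29\\
$n=7$ & 9.42 & 13.3 & 40
\end{tabular}
\end{ruledtabular}
\end{table}

Such bands can be produced by the standard technique of lattice shaking \cite{Eckardt}. In the single-band, high-frequency limit, shaking replaces the static band $\sum_jt_j\cos j\theta$ by the time average of $\sum_jt_j\cos j[\theta+A(t)]$. To obtain the band $\epsilon\sum_jc_j\cos j\theta$, one sweeps $A$ back and forth over $[-\pi,\pi]$, spending at each value a time proportional to
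\begin{equation}
1+2\epsilon\sum_{j=1,3,\ldots,n}\frac{c_j}{t_j}\cos jA .
\end{equation}
This is positive for small $\epsilon$, provided that these $t_j$ are nonzero. That is the case in a shallow lattice, where $t_j\to4(-1)^jQ_L^2/(\pi j)^2$. The price is a reduced bandwidth. Shaking has been proposed before as a route to FFLO pairing, through hybridization of $s$ and $p$ bands \cite{Zheng}. Here it only reshapes a single band.

\subsection{Static potential\label{static}}

A static potential cannot produce an exactly linear band. For such a potential, $\cos\theta$ is an entire function of the energy \cite{Hill}. A linear piece would force it to be a sinusoid at all energies, and the spectrum would be unbounded from below. We now show that $R$ can nevertheless be arbitrarily large.

In suitable units of length, take the $L$-periodic potential given for $|z|\leq L/2$ by
\begin{equation}
V=V_b+\frac{\varphi''}{\varphi},\qquad V_b=\frac{\lambda^2+1/4}{\cosh^2z},\qquad\varphi=1+\ell^{-1/3}b(z/\ell),
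\label{V}
\end{equation}
where $b\geq0$ is a fixed smooth, even bump function of compact support. We set $\mu=\kappa_F^2$ with $\kappa_F=\lambda+\sqrt\lambda$. The parameters are chosen in order: first $\lambda$ large, then $L$ large, then $\ell$ small. The weak-coupling limit is taken last.

The two terms have different roles. The occupied states that reach the top of the barrier $V_b$ have nearly equal velocities. The narrow feature $\varphi''/\varphi$ is transparent, but it concentrates the pairing at the top of the barrier. We verify this in three steps.

\emph{Single barrier.} At energy $\kappa^2$, let $y_e$ and $y_o$ be the even and odd solutions for $V_b$, with $y_e(0)=y_o'(0)=1$. For large $z$,
\begin{equation}
y_e\simeq J^{-1/2}\cos(\kappa z+\delta_e),\qquad y_o\simeq\frac{J^{1/2}}{\kappa\cos\eta}\sin(\kappa z+\delta_o),
\label{asym}
\end{equation}
where $\eta=\delta_e-\delta_o$ and the second amplitude is fixed by the Wronskian. The hypergeometric solution of this barrier \cite{Flugge} gives $J$ and the transmission probability $\mathcal T=\cos^2\eta$:
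\begin{equation}
J=\frac{\left|\Gamma\left(\frac14+i\frac{\kappa+\lambda}2\right)\Gamma\left(\frac14+i\frac{\kappa-\lambda}2\right)\right|^2}{4\pi|\Gamma(i\kappa)|^2},\qquad
\mathcal T=\frac{\sinh^2\pi\kappa}{\sinh^2\pi\kappa+\cosh^2\pi\lambda}.
\end{equation}
We have $|\Gamma(i\kappa)|^2=\pi/(\kappa\sinh\pi\kappa)$. By Stirling's formula, $|\Gamma(\frac14+it)|^2$ lies between two constant multiples of $(1+|t|)^{-1/2}e^{-\pi|t|}$. For $\lambda\geq1$ and $0<\kappa\leq2\lambda$ it follows that
\begin{equation}
J^2\leq C\lambda\,\frac{e^{-2\pi\max(\lambda-\kappa,0)}}{1+|\kappa-\lambda|},
\end{equation}
with $C$ an absolute constant. For $\lambda\leq\kappa\leq2\lambda$ the reverse inequality holds with another positive constant. Let $I=[\lambda+\lambda^{1/4},\kappa_F]$. The integrals of $J^2$ over $I$ and over $[0,\kappa_F]$ are then both of order $\lambda\ln\lambda$. Hence, for large $\lambda$,
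\begin{equation}
\int_IJ^2\,d\kappa\geq c_0\int_0^{\kappa_F}J^2\,d\kappa,
\label{share}
\end{equation}
with $c_0>0$ independent of $\lambda$. On $I$ we also have $1-\mathcal T=O(e^{-2\pi\lambda^{1/4}})$.

\emph{Periodic array.} For barriers repeated with period $L$, the Bloch phase and the density at the origin are
\begin{equation}
\cos\theta=y_ey_o'+y_e'y_o,\qquad|\psi(0)|^2=-\frac{L\,y_oy_o'}{\partial\cos\theta/\partial(\kappa^2)},
\label{Bloch}
\end{equation}
with the solutions evaluated at $L/2$. The first relation is standard \cite{Hill}. The second follows by adding a weak potential $\alpha\delta(z)$ in each cell. This changes $\cos\theta$ by $\alpha y_oy_o'$ at fixed energy, and shifts the energy by $\alpha|\psi(0)|^2/L$ at fixed $\theta$.

For $L\to\infty$ we insert (\ref{asym}) and find $\cos\theta=\cos\Phi/\cos\eta$, with $\Phi=\kappa L+\delta_e+\delta_o$. Energy derivatives are dominated by the term $\kappa L$, so that
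\begin{equation}
1-\frac{v_z^2}{4\kappa^2}=\frac{1-\mathcal T}{1-\mathcal T\cos^2\theta},\qquad
|\psi(0)|^2=J\left(1-\frac{\sin\eta}{\sin\Phi}\cos\theta\right).
\label{array}
\end{equation}
Because $\sin^2\Phi=1-\mathcal T\cos^2\theta\geq\sin^2\eta$, the ratio $|\psi(0)|^2/J$ lies between $1-|\cos\theta|$ and $1+|\cos\theta|$. Successive bands are spaced by $\pi/L$ in $\kappa$, so the Fermi-surface average becomes uniform in $\kappa$ and $\theta$.

These limits are uniform away from $\kappa=0$. The states near $\kappa=0$ carry negligible weight, since parity gives $|\psi(0)|^2\leq1/\overline{y_e^2}$. This is bounded uniformly in $L$, because outside the barrier $y_e$ tends to a nonzero free solution that is continuous in $\kappa\in[0,\kappa_F]$.

Now weight each state by $|\psi(0)|^4$, and consider the states with $\kappa\in I$ and $|\cos\theta|\leq1/2$. They fill one third of each band in $I$. Their weight is at least $J^2/4$, while every weight is at most $4J^2$. By (\ref{share}) they carry at least a share $c_1=c_0/48$ of the total. By (\ref{array}), for large $\lambda$ they satisfy
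\begin{equation}
1-\frac{v_z^2}{4\mu}\leq1-\frac{\kappa^2}{\kappa_F^2}+\frac43(1-\mathcal T)\leq\frac{3}{\sqrt\lambda}.
\label{close}
\end{equation}

\emph{Narrow feature.} It remains to show that the full potential (\ref{V}) makes the pairing weight $\gamma^2$ proportional to the weight just used. The substitution $\psi=\varphi\chi$ turns the Schr\"odinger equation into
\begin{equation}
-(\varphi^2\chi')'+V_b\,\varphi^2\chi=\kappa^2\varphi^2\chi .
\label{SL}
\end{equation}
Multiplying by $\chi^*$ and averaging shows that the spectrum is nonnegative and that $\overline{\varphi^2|\chi'|^2}\leq\kappa^2$. Since $\varphi\geq1$, the occupied $\chi$ are bounded and equicontinuous, uniformly in $\ell$. Moreover $v_z=2\,\overline{\varphi^2\,\mathrm{Im}\,\chi^*\chi'}$, so the Cauchy-Schwarz inequality gives $v_z^2\leq4\mu$ for every occupied state.

As $\ell\to0$, the cell integrals of $|\varphi^2-1|$ and $|\varphi^{-2}-1|$ are $O(\ell^{1/3})$ and $O(\ell)$. By Gronwall's inequality, the solutions $(\chi,\varphi^2\chi')$ of (\ref{SL}) converge to those with $\varphi=1$, locally uniformly in the complex energy. For $\theta\neq0,\pm\pi$, the band energies, the velocities and $|\chi(0)|^2$ therefore converge to those of the barrier array.

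In contrast, $\|\varphi^2\|^2=\overline{\varphi^4}$ diverges as $\ell^{-1/3}$, and this integral concentrates at $z=0$. By equicontinuity, $|\psi|^2=|\chi(0)|^2\varphi^2$ up to a remainder of norm $o(\|\varphi^2\|)$, uniformly over the occupied states. The kernel (\ref{kernel}) thus becomes of rank one to leading order, with eigenfunction $\varphi^2/\|\varphi^2\|$. Consequently $\gamma/\|\varphi^2\|$ tends to the value of $|\psi(0)|^2$ for the barrier array, as required.

For large $L$ and small $\ell$, a share of at least $c_1/2$ of the weight $\gamma^2$ therefore obeys (\ref{close}) with $3$ replaced by $4$. Take $\mathbf p=\hat{\mathbf z}/2\kappa_F$ in (\ref{M}). Combining $\theta$ with $-\theta$ turns the logarithm into $\frac12\ln(1-v_z^2/4\mu)$, which is nowhere positive. This gives our third result: \emph{for large $\lambda$, and suitable finite $L$ and $\ell>0$, the static potential (\ref{V}) has}
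\begin{equation}
R\geq\frac1{\sqrt2}\left(\frac{\sqrt\lambda}{4}\right)^{c_1/4},
\label{result3}
\end{equation}
\emph{with $c_1>0$ independent of $\lambda$.} Hence $R$ is unbounded over static 1D potentials.

Unlike the field-induced bilayer phase \cite{Bilayer}, this FFLO region is a single interval starting at $\zeta_1$, and the gap is much smaller than the bandwidths. The construction requires a long period and a very narrow feature. It settles the question of principle, but is not an experimental proposal.

\section{Conclusions\label{concl}}

We have shown that a 1D periodic potential can enlarge the FFLO region of a 3D Fermi gas without bound. A linear band restores the Cooper instability at finite imbalance and gives the infinitely wide region (\ref{result1}). With hopping over odd distances up to $n$, the critical imbalance can grow as $2^{n/2}$, and (\ref{result2}) shows that this rate is optimal for an open Fermi surface. Static potentials cannot make the band exactly linear, but by (\ref{result3}) they can make the ratio of the critical fields as large as desired.

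These results hold at zero temperature and at the saddle-point level. We have not determined the optimal spatial structure throughout the FFLO region, and we have not included pair fluctuations or the heating caused by shaking. For experiments, the most accessible case is a third-neighbor hopping of $1/27$ of the nearest-neighbor value, which more than doubles the critical imbalance of the cosine band.

\end{document}
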